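\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}

\begin{center}
{\large\bf Energy transport in the Pauli-Fierz model:\\ the generating function from one positive eigenvector}
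\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\footnotesize\noindent{\bf Abstract:}
A finite quantum system is weakly coupled to free Bose fields at different temperatures, whose correlations decay exponentially. De Roeck showed that the large deviation generating function of the energy flowing into the fields exists and is analytic. We give a short proof of his theorem. The reduced dynamics solves an equation with memory, and one positive eigenvector of that equation yields a conserved quantity. Positivity of the dynamics then gives upper and lower bounds that match at all times. The proof needs no transfer operator, no weak coupling limit theorem, no spectral gap and no inversion of a Laplace transform.

\vspace{5pt}\noindent{\bf KEY WORDS:} full counting statistics, spin-boson model, memory kernel, positive maps\par}

\section{Introduction}

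\subsection{Heat fluctuations in open quantum systems}

Place a small quantum system between $d$ thermal reservoirs, and measure the reservoir energies at times $0$ and $t$. The differences form a random vector $Q\in\R^d$, see \cite{kurchan} and the review \cite{review}. Its behaviour at large times is encoded in the generating function
\begin{equation}
f(\ka)=\lim_{t\uparrow\infty}\frac1t\log\mathbb E_t\big[\e^{-(\ka|Q)}\big].
\end{equation}
There are two standard reasons to study $f$.
\begin{enumerate}
\item Regularity of $f$ leads to large deviation estimates for the heat currents \cite{DZ}.
\item The fluctuation relation of Gallavotti and Cohen \cite{GC} is a symmetry of $f$.
\end{enumerate}
For bosonic reservoirs with linear coupling (Pauli-Fierz models), De Roeck \cite{DR,DR2} proved that $f$ exists and is analytic when the coupling is weak. The purpose of this paper is to prove that theorem by simpler means.

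\subsection{Growth rates and positivity}\label{sec:idea}

Let $\e^{tL}$ be a semigroup of positive maps on matrices, and suppose that $LX=fX$ for a matrix $X$ with $0<m\le X\le1$. Then
\begin{equation}\label{eq:markov}
m\,\e^{ft}\le \e^{tL}(1)\le m^{-1}\e^{ft}.
\end{equation}
So one positive eigenvector fixes the growth rate, and nothing has to be known about the rest of the spectrum.

In our model $\mathbb E_t[\e^{-(\ka|Q)}]$ is the expectation of $Z_t(1)$, where the $Z_t$ are positive maps that do not form a semigroup. We show that the argument above survives. The identity $\e^{-ft}\e^{tL}X=X$ is replaced by the conservation law
\begin{equation}
\e^{-ft}Z_tX+\int_0^t\dd u\;\e^{-fu}Z_uR(t-u)=X,
\end{equation}
in which $\int_0^\infty\dd s\,\|R(s)\|$ is small at weak coupling. The analogue of \eqref{eq:markov} follows in a few lines. The pair $(f,X)$ comes from the implicit function theorem in finite dimension, which also gives analyticity.

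\subsection{Conventions and notation}

Scalar products are linear in the second argument. The matrix algebra $\cB(\cE)$ carries the operator norm, and maps on it carry the induced norm. We write $\Gamma_{\rm s}(\fh)$ for the bosonic Fock space, $\Omega$ for its vacuum, $\Gamma$ and $\dd\Gamma$ for second quantization, and $\phi(\psi)=a(\psi)+a^*(\psi)$. A bar over a Hilbert space, vector or operator refers to the conjugate space, and $\overline D$ is the closure of a set $D\subset\R^d$. Constants $C$ may change from line to line. They do not depend on times, on $\ka$, on the coupling strength or on the initial state, unless we say so.

\subsection{Outline}

Section \ref{sec:model} contains the model and the theorem, and Section \ref{sec:discussion} relates both to the literature. The theorem is proved in Section \ref{sec:proof}, whose central step is Section \ref{sec:conservation}. Three lemmas used there are proved in Section \ref{sec:estimates}.

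\section{Model and results}\label{sec:model}

\subsection{Zero-temperature objects}

The small system has a finite-dimensional Hilbert space $\cE$ and a Hamiltonian $E$, with spectral projections $1_e$, $e\in\operatorname{sp}E$. We put $M=\iu[E,\,\cdot\,]$ and fix a basis $(S_a)$ of $\cB(\cE)$ consisting of self-adjoint operators of norm one.

Reservoir $k\in\{1,\dots,d\}$ has an inverse temperature $\beta_k>0$, a one-particle space $\fh_{k,\infty}$, a positive injective one-particle Hamiltonian $h_{k,\infty}$, and a coupling operator $V_{k,\infty}\in\cB(\cE,\cE\otimes\fh_{k,\infty})$. Any such operator has the form $V_{k,\infty}u=\sum_aS_au\otimes\varphi_{k,a}$ with $\varphi_{k,a}\in\fh_{k,\infty}$.

\subsection{Positive temperatures}

With $\zeta_k=(\e^{\beta_kh_{k,\infty}}-1)^{-1}$, the Araki-Woods representation is built from
\[
\fh_k=\fh_{k,\infty}\oplus\overline{\fh_{k,\infty}},\qquad
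h_k=h_{k,\infty}\oplus(-\overline{h_{k,\infty}}),\qquad
\psi_{k,a}=\sqrt{1+\zeta_k}\,\varphi_{k,a}\oplus\overline{\sqrt{\zeta_k}\,\varphi_{k,a}}.
\]
Let $\fh$, $h$, $\psi_a$ be the direct sums over $k$, and set
\[
Vu=\sum_aS_au\otimes\psi_a,\qquad w_\ka=\bigoplus_k\e^{-\ka_kh_k}.
\]
For complex coefficients $z=(z_a)$, let $\nu_k^z$ be the spectral measure of $h_k$ in the vector $\sum_az_a\psi_{k,a}$. The temperatures will enter only through the detailed balance relation
\begin{equation}\label{eq:kms}
\nu_k^{\bar z}(-\dd\xi)=\e^{-\beta_k\xi}\,\nu_k^z(\dd\xi),
\end{equation}
which restates $\zeta_k=\e^{-\beta_kh_{k,\infty}}(1+\zeta_k)$.

Throughout, $D\subset\R^d$ is an open set containing $0$.

\begin{assumption}[Bounded interaction]\label{A1}
$\|w_{\pm\ka/2}V\|<\infty$ for all $\ka\in D$.
\end{assumption}

On $\cE\otimes\Gamma_{\rm s}(\fh)$ let $H_\la=E+\dd\Gamma(h)+\la\sum_aS_a\otimes\phi(\psi_a)$. The dynamics $U_t=\e^{-\iu tH_\la}$ is defined on vectors with finitely many particles by the Dyson series
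\begin{equation}\label{eq:dyson}
U_t=\e^{-\iu tH_0}\sum_{n\ge0}(-\iu\la)^n\int_{0<t_1<\dots<t_n<t}\dd t_1\cdots\dd t_n\;I(t_n)\cdots I(t_1),
\end{equation}
where $I(s)=\sum_a\e^{sM}(S_a)\otimes\phi(\e^{\iu sh}\psi_a)$. Since $\|V\|<\infty$, this series extends to a strongly continuous unitary group \cite[Theorem 6.1]{DD}.

Let $\rho$ be any state on $\cB(\cE)$, and let $\rho_{\rm R}$ be the vacuum state. The object of study is
\begin{equation}
F_t(\ka,\la)=\rho\otimes\rho_{\rm R}\big[\Gamma(w_{-\ka})U_{-t}\Gamma(w_\ka)U_t\big]=\int\dd\mathbb P_t(Q)\,\e^{-(\ka|Q)} .
\end{equation}
Here $\mathbb P_t$ is the joint spectral measure of the operators $\dd\Gamma(h_k)$ in the state at time $t$. For imaginary $\ka$, the second equality holds because $\Gamma(w_{-\ka})\Omega=\Omega$. For $\ka\in D$ the integral is finite (Section \ref{sec:reduced}) and gives the analytic continuation. Its derivation from finite reservoirs is explained in \cite{DR}.

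\subsection{Results}

\begin{assumption}[Continuous spectrum]\label{A2}
$\fh=L^2(\cY\times\R,\dd y\,\dd\xi)$ for a measure space $(\cY,\dd y)$, with $\dd\xi$ the Lebesgue measure, and $h$ is multiplication by $\xi$.
\end{assumption}

Thus $V$ is given by the matrix-valued function $V(y,\xi)=\sum_a\psi_a(y,\xi)S_a$.

\begin{assumption}[Decay of correlations]\label{A3}
There are $C,\alpha>0$ such that
\[
\|V^*S\e^{-\iu th}w_\ka V\|\le C\|S\|\e^{-\alpha|t|},\qquad S\in\cB(\cE),\ t\in\R,\ \ka\in D.
\]
\end{assumption}

\begin{assumption}[Fermi golden rule]\label{A4}
For all $e,e'\in\operatorname{sp}E$ and almost all $y$, the function $V(y,\cdot)$ is continuous at $e-e'$. If $S\in\cB(\cE)$ commutes with $1_{e'}V(y,e-e')1_e$ for all $e,e'$ and almost all $y$, then $S\in\C1$.
\end{assumption}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A1}--\ref{A4} hold. There are $\la_0,C>0$ and a jointly real-analytic function $f$ on $D\times[-\la_0,\la_0]$ such that
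\begin{equation}\label{eq:main}
C^{-1}\e^{tf(\ka,\la)}\le F_t(\ka,\la)\le C\e^{tf(\ka,\la)}
\end{equation}
for all $\ka\in D$, $|\la|\le\la_0$, $t\ge0$ and all states $\rho$. In particular, $\lim_{t\uparrow\infty}t^{-1}\log F_t(\ka,\la)$ exists, does not depend on $\rho$, and is real-analytic in $\ka$ and $\la$.
\end{theorem}

The last sentence is the main theorem of \cite{DR} (Theorem 2.3 there). The central limit theorem of that paper follows from the same estimate.

\begin{corollary}\label{cor:clt}
Let $|\la|\le\la_0$. Under $\mathbb P_t$, the vector $t^{-1/2}\big(Q+t\,\partial_\ka f(0,\la)\big)$ converges in law, as $t\uparrow\infty$, to a centred Gaussian with covariance $\partial_\ka^2f(0,\la)$.
\end{corollary}

\section{Discussion}\label{sec:discussion}

\subsection{Hypotheses and scope}

Assumptions \ref{A1}--\ref{A4} are those of \cite{DR}, with one misprint corrected. There the two spectral projections in Assumption \ref{A4} are printed in the opposite order. Our order is the one that conserves energy, and it is the one in the Lindblad generator to which the assumption is applied in \cite[Section 4.3]{DR}.

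A single $\la_0$ serves for all of $D$, and analyticity includes the point $\la=0$. The Gallavotti-Cohen symmetry is deduced in \cite[Section 4.6]{DR} from the statement of the main theorem and a finite-time identity, so we do not repeat that step. Since our method rests on positivity, it gives no large-time asymptotics for complex $\ka$ and no relaxation rate. Neither is part of the theorem.

\subsection{Comparison with other works}

The proof in \cite{DR} cuts time into blocks of length $\la^{-2}\tau$. One block is controlled by the weak coupling limit, and correlations between blocks by a polymer estimate that separates long from short pairings. The outcome is encoded in a transfer operator on an infinite-dimensional space, which is deformed until an isolated eigenvalue appears. The journal version \cite{DR2} also expands around the Markovian limit. The technique was carried further in \cite{DFP}, where irreducible diagrams are summed by way of minimally irreducible ones and the large-time behaviour is read off from a Laplace transform. Related tools are the polymer expansion of \cite{DK} and the resonance theory of \cite{JP}, which is applied to the fermionic version of our problem in \cite{BBJPP}.

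These methods have to show that one mode dominates all the others, and so they must control the others. Section \ref{sec:conservation} removes that task, and it is the main contribution of this paper. The only estimate on diagrams that remains is the single inequality \eqref{eq:cover}.

The ingredients have their own history.
\begin{enumerate}
\item Writing the memory kernel as a sum of irreducible diagrams is standard. So is the idea that such a diagram inherits the decay of the pairings that cover it, see \cite{DR,DFP}. Recent bounds on such kernels are in \cite{AN}.
\item The eigenvalue equation \eqref{eq:eigen} is used in the physics literature to compute non-Markovian counting statistics \cite{BKF,Flindt}.
\item For scalar equations with small delay, it is a classical device to estimate solutions through the first integral attached to a real characteristic root \cite{DSS,KPP}. Identity \eqref{eq:conserved} is a matrix version of this. In the matrix case one root controls only $Z_tX$, and we use positivity to control $Z_t$ itself.
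\item The operator $L_\ka$ below is a deformation of the generator of Davies \cite{Davies}. Lemma \ref{lem:pf} is an instance of the Perron-Frobenius theory of \cite{EH}. We include its proof.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

A reservoir with $V_{k,\infty}=0$ has no effect on $F_t$. We discard such reservoirs and project $D$ accordingly.

\subsection{Correlation functions and reduced dynamics}\label{sec:reduced}

Let $c^\ka_{ab}(t)=\langle\psi_a,\e^{-\iu th}w_\ka\psi_b\rangle$ and $\ga=\alpha/12$. Assumption \ref{A3} concerns real $\ka$ in an open set. The following lemma extends it to the boundary and to a complex neighbourhood.

\begin{lemma}\label{lem:corr}
The set $D$ is bounded. The functions $\ka\mapsto c^\ka_{ab}(t)$ are continuous on $\overline D$ and holomorphic on an open set $\widetilde D\subset\C^d$ containing $D$, and
\[
|c^\ka_{ab}(t)|\le C\e^{-3\ga|t|},\qquad\ka\in\overline D\cup\widetilde D,\ t\in\R.
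\]
\end{lemma}

Fix $\ka\in D$ and apply $\Gamma(w_{\ka/2})$ to the series \eqref{eq:dyson} for $U_t(u\otimes\Omega)$, $u\in\cE$. It can be moved to the vacuum by
\begin{equation}\label{eq:pull}
\Gamma(w_{\ka/2})\,\phi(\psi)=\big(a(w_{-\ka/2}\psi)+a^*(w_{\ka/2}\psi)\big)\,\Gamma(w_{\ka/2}).
\end{equation}
By Assumption \ref{A1}, the $n$th term then has norm at most $(C|\la|t)^n\|u\|/\sqrt{n!}$, with $C$ depending on $\ka$. As $\Gamma(w_{\ka/2})$ is closed, $T_tu=\Gamma(w_{\ka/2})U_t(u\otimes\Omega)$ is well defined and equals the sum of these terms. We define the reduced dynamics on $\cB(\cE)$ by
\begin{equation}\label{eq:Z}
Z_tX=T_t^*(X\otimes1)T_t .
\end{equation}
Evidently \emph{$Z_t$ is a positive map}, $Z_0$ is the identity, and $F_t(\ka,\la)=\rho(Z_t1)$.

\subsection{The memory kernel}

\begin{lemma}\label{lem:kernel}
There are $\mu_1>0$ and linear maps $K(s)=K^{\ka,\mu}(s)$ on $\cB(\cE)$, defined for almost all $s>0$ when $\ka\in\overline D\cup\widetilde D$ and $\mu\in\C$, $|\mu|<\mu_1$, with the following properties.
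\begin{enumerate}
\item If $\ka\in D$ and $\mu=\la^2$, then $Z_t$ is continuously differentiable and
\begin{equation}\label{eq:memory}
\frac{\dd}{\dd t}Z_t=Z_tM+\mu\int_0^t\dd u\;Z_uK(t-u).
\end{equation}
\item $\int_0^\infty\dd s\,\e^{\ga s}\|K(s)\|\le C$. As an element of $L^1(\e^{\ga s}\dd s)$, the kernel is continuous in $(\ka,\mu)$ for $\ka\in\overline D$, and holomorphic in $(\ka,\mu)$ for $\ka\in\widetilde D$.
\item For real $\ka$ and $\mu$, $K(s)$ preserves self-adjointness. For $\ka=0$, $K(s)1=0$.
\end{enumerate}
\end{lemma}

We write $\widehat K(z)=\widehat K^{\ka,\mu}(z)=\int_0^\infty\dd s\,\e^{-zs}K(s)$ for $\Re z>-\ga$.

\subsection{The deformed Lindblad generator}

Let $\cN=\ker M$ be the algebra of matrices that commute with $E$, and let $PX=\sum_e1_eX1_e$ be the projection onto $\cN$. Then $PM=MP=0$, and $M$ is invertible on the range of $1-P$. Define
\[
L_\ka=P\widehat K^{\ka,0}(0)\quad\text{on }\cN .
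\]

\begin{lemma}\label{lem:pf}
For each $\ka\in\overline D$ there is exactly one pair $(\ell_\ka,X_\ka)\in\R\times\cN$ with
\[
L_\ka X_\ka=\ell_\ka X_\ka,\qquad X_\ka\ge0,\qquad\Tr X_\ka=1 .
\]
The matrix $X_\ka$ is invertible and the eigenvalue $\ell_\ka$ is algebraically simple.
\end{lemma}

By uniqueness and compactness, this pair is continuous in $\ka\in\overline D$.

\subsection{A positive eigenvector}

\begin{lemma}\label{lem:eigen}
There are $\mu_0>0$ and continuous functions $f\in\R$ and $X\in\cB(\cE)$ of $(\ka,\mu)\in\overline D\times[-\mu_0,\mu_0]$, real-analytic where $\ka\in D$, such that $X$ is positive and invertible, $|f|\le\ga/2$, and
\begin{equation}\label{eq:eigen}
\big(M+\mu\widehat K(f)\big)X=fX .
\end{equation}
At $\ka=0$ one has $f=0$ and $X\in\R1$.
\end{lemma}

\begin{proof}
We try $f=\mu\theta$ and $X=PY+\mu(1-P)Y$, with $\theta$ real and $Y$ self-adjoint of trace one. Since $MX=\mu MY$, it suffices to solve
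\[
\Psi(Y,\theta;\ka,\mu):=MY+\big(\widehat K^{\ka,\mu}(\mu\theta)-\theta\big)\big(PY+\mu(1-P)Y\big)=0 .
\]
The values of $\Psi$ are self-adjoint, so there are as many real equations as unknowns. At $\mu=0$ the system is triangular:
\[
P\Psi=(L_\ka-\theta)PY,\qquad(1-P)\Psi=M(1-P)Y+(1-P)\widehat K^{\ka,0}(0)PY .
\]
The first equation is solved by $(\theta,PY)=(\ell_\ka,X_\ka)$, and the second then determines $(1-P)Y$. This solution is continuous in $\ka$.

The derivative of $\Psi$ in $(Y,\theta)$ is invertible at this solution. Indeed, a null vector $(Y',\theta')$ satisfies $\Tr PY'=0$ and $(L_\ka-\ell_\ka)PY'=\theta'X_\ka$. Simplicity of $\ell_\ka$ forces $\theta'=0$ and $PY'=0$, and the second equation gives $(1-P)Y'=0$.

By Lemma \ref{lem:kernel}, $\Psi$ and this derivative are jointly continuous, and $\overline D$ is compact. The implicit function theorem therefore continues the solution to $|\mu|\le\mu_0$, with $\mu_0$ independent of $\ka$. The continuation is continuous and locally unique, and the derivative stays invertible along it. Hence it is real-analytic wherever $\Psi$ is, in particular for $\ka\in D$. After decreasing $\mu_0$ we have $X>0$ and $|f|\le\ga/2$. At $\ka=0$ the pair $Y=1/\dim\cE$, $\theta=0$ solves $\Psi=0$ for all $\mu$, so it is the solution just constructed.
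\end{proof}

\subsection{A conservation law}\label{sec:conservation}

Let $\ka\in D$ and $\mu=\la^2\le\mu_0$. Take $f$ and $X$ from Lemma \ref{lem:eigen}, rescale $X$ to have norm one, and let $m$ be its smallest eigenvalue. Then $m\le X\le1$, and $m$ is bounded away from zero by compactness. Put
\[
R(s)=\mu\int_s^\infty\dd r\;\e^{-fr}K(r)X .
\]
By Lemma \ref{lem:kernel} and $|f|\le\ga/2$,
\begin{equation}\label{eq:eps}
\int_0^\infty\dd s\,\|R(s)\|\le\epsilon:=\mu\int_0^\infty\dd r\;r\,\e^{\ga r/2}\|K(r)X\|\le C\la^2 .
\end{equation}
Choose $\la_0$ so that $\la_0^2<\mu_0$ and $\epsilon\le m^2/4$ for all $\ka\in D$ and $|\la|\le\la_0$.

Equation \eqref{eq:eigen} says that $(M-f)X=-R(0)$. With $\widetilde Z_t=\e^{-ft}Z_t$, equation \eqref{eq:memory} therefore gives
\[
\frac{\dd}{\dd t}\widetilde Z_tX=-\widetilde Z_tR(0)-\int_0^t\dd u\;\widetilde Z_uR'(t-u)=-\frac{\dd}{\dd t}\int_0^t\dd u\;\widetilde Z_uR(t-u).
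\]
Hence
\begin{equation}\label{eq:conserved}
\widetilde Z_tX+\int_0^t\dd u\;\widetilde Z_uR(t-u)=X,\qquad t\ge0 .
\end{equation}

Now we use positivity. The functional $\rho\circ\widetilde Z_t$ is positive, so its norm is its value at $1$, namely
\[
G(t):=\e^{-ft}F_t(\ka,\la).
\]
For the same reason $mG(t)\le\rho(\widetilde Z_tX)\le G(t)$. Applying $\rho$ to \eqref{eq:conserved} and using \eqref{eq:eps}, we find
\[
mG(t)\le1+\epsilon\max_{[0,t]}G,\qquad G(t)\ge m-\epsilon\max_{[0,t]}G .
\]
Take the maximum of the first inequality over a bounded time interval, and insert the result in the second. This gives, for all $t\ge0$,
\begin{equation}\label{eq:twosided}
m-\frac{\epsilon}{m-\epsilon}\le G(t)\le\frac1{m-\epsilon}.
\end{equation}
As $\epsilon\le m^2/4$, it follows that $m/2\le G(t)\le2/m$. This is \eqref{eq:main}, with $f(\ka,\la)$ the function of Lemma \ref{lem:eigen} evaluated at $\mu=\la^2$. Theorem \ref{thm:main} is proved. \qed

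\subsection{Proof of Corollary \ref{cor:clt}}

At $\ka=0$ we have $f=0$, $X=1$ and $K(s)X=0$. By continuity, $m\to1$ and $\epsilon\to0$ as $\ka\to0$, so \eqref{eq:twosided} shows that $G(t)\to1$ uniformly in $t$. For $\eta\in\R^d$, a Taylor expansion of $f$ now gives
\[
F_t(\eta/\sqrt t,\la)\,\e^{-\sqrt t\,(\eta|\partial_\ka f(0,\la))}\ \longrightarrow\ \e^{\frac12(\eta|\partial^2_\ka f(0,\la)\eta)},\qquad t\uparrow\infty .
\]
The left side is the Laplace transform of the law of the vector in the corollary. Pointwise convergence of Laplace transforms on $\R^d$ implies convergence in law, by \cite{Curtiss} and the Cram\'er-Wold device. \qed

\section{Proof of the lemmas}\label{sec:estimates}

\subsection{Proof of Lemma \ref{lem:corr}}

We have $V^*S\e^{-\iu th}w_\ka V=\sum_{a,b}c^\ka_{ab}(t)S_aSS_b$, and the maps $S\mapsto S_aSS_b$ are linearly independent. So Assumption \ref{A3} gives $|c^\ka_{ab}(t)|\le C\e^{-\alpha|t|}$ for $\ka\in D$.

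Let $\nu_k$ be the sum over $a$ of the spectral measures of $h_k$ in the vectors $\psi_{k,a}$. At $t=0$ we obtain $\int\nu_k(\dd\xi)\,\e^{-\ka_k\xi}\le C$ on $D$. By \eqref{eq:kms}, $\nu_k$ charges both open half-lines, so the infimum $\ka_k^-$ and the supremum $\ka_k^+$ of $\ka_k$ over $D$ are finite. By Fatou's lemma, $\e^{-\ka_k^-\xi}+\e^{-\ka_k^+\xi}$ is $\nu_k$-integrable, and it dominates $|\e^{-\ka_k\xi}|$ whenever $\Re\ka\in\overline D$. On that tube $c^\ka_{ab}(t)$ is therefore continuous in $\ka$ and bounded uniformly in $\ka$ and $t$, and it is holomorphic where $\Re\ka\in D$. In particular, the decay estimate extends to $\overline D$.

Let $\widetilde D$ be the open set of all $\ka'+\iu\ka''$ for which the real segment $[\ka'-\ka'',\ka'+\ka'']$ lies in $D$. At such a point we use a classical rotation argument. The function $z\mapsto c_{ab}^{\ka'+z\ka''}(t)$ is holomorphic on the square $[-1,1]+\iu[0,2]$. It is bounded by $C$ there, and by $C\e^{-\alpha|t|}$ on the lower side. Multiply it by its three rotations about the centre $\iu$ of the square. The product is bounded by $C\e^{-\alpha|t|}$ on all four sides, so the maximum principle gives $|c_{ab}^{\ka'+\iu\ka''}(t)|^4\le C\e^{-\alpha|t|}$. \qed

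\subsection{Proof of Lemma \ref{lem:kernel}}

\emph{Wick expansion.} Let $\ka\in D$ and $\mu=\la^2$. Insert the series for $T_t^*$ and $T_t$ in \eqref{eq:Z}, and merge their time variables into one increasing sequence. Each time carries a label $j=(a,{\rm L})$ or $j=(a,{\rm R})$, according to the side of $X$ on which its factor stands. On each side, earlier factors stand further from $X$. Define
\[
B_{(a,{\rm L})}X=\iu S_aX,\qquad B_{(a,{\rm R})}X=-\iu XS_a .
\]
The vacuum expectation is evaluated by Wick's theorem. By \eqref{eq:pull}, the contraction of a label $j$ with a label $j'$ that comes a time $s$ later is
\[
g_{jj'}(s)=\quad
\begin{array}{c|cc}
&j'=(b,{\rm L})&j'=(b,{\rm R})\\ \hline
j=(a,{\rm L})&c^0_{ab}(-s)&c^\ka_{ab}(-s)\\
j=(a,{\rm R})&c^\ka_{ba}(s)&c^0_{ba}(s)
\end{array}
\]
A \emph{diagram} $\sigma$ of order $n$ consists of times $t_1<\dots<t_{2n}$ and a partition of $\{1,\dots,2n\}$ into pairs $p<q$. We identify it with the set of its $n$ intervals $[t_p,t_q]$. Integration over diagrams means summing over partitions and integrating over ordered times. Equivalently, one integrates over $n$ independent intervals and divides by $n!$. The weight of $\sigma$ is
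\[
W(\sigma)=\sum_{j_1,\dots,j_{2n}}\Big(\prod_{[t_p,t_q]\in\sigma}g_{j_pj_q}(t_q-t_p)\Big)B_{j_1}\e^{(t_2-t_1)M}B_{j_2}\cdots\e^{(t_{2n}-t_{2n-1})M}B_{j_{2n}},
\]
and Wick's theorem reads
\begin{equation}\label{eq:wick}
Z_t=\e^{tM}+\sum_{n\ge1}\mu^n\int_{\text{order }n,\ \text{in }[0,t]}\dd\sigma\;\e^{t_1M}W(\sigma)\e^{(t-t_{2n})M}.
\end{equation}

The weights make sense for all $\ka\in\overline D\cup\widetilde D$. The maps $B_j$ and $\e^{sM}$ are contractions, so Lemma \ref{lem:corr} gives
\begin{equation}\label{eq:weight}
\|W(\sigma)\|\le C^n\e^{-3\ga l},\qquad l=l_1+\dots+l_n,
\end{equation}
where $l_1,\dots,l_n$ are the lengths of the intervals. The $n$th term of \eqref{eq:wick} thus converges absolutely and is bounded by $(C\mu t)^n/n!$, so we may rearrange freely.

\medskip\noindent
\emph{The kernel.} Call $\sigma$ \emph{irreducible} if the union of its intervals is connected. Let $K_n(s)$ be the integral of $W$ over the irreducible diagrams of order $n$ with $t_1=0$ and $t_{2n}=s$, and put
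\[
K(s)=\sum_{n\ge1}\mu^{n-1}K_n(s).
\]
In an irreducible diagram with $t_1=0$ the intervals cover $[0,t_{2n}]$, so $t_{2n}\le l$. One interval starts at $0$, and the other $n-1$ start in $[0,l]$. From \eqref{eq:weight} and $(\ga l)^{n-1}/(n-1)!\le\e^{\ga l}$ we get
\begin{equation}\label{eq:cover}
\int_0^\infty\dd s\,\e^{\ga s}\|K_n(s)\|\le C^n\int_{\R_+^n}\dd l_1\cdots\dd l_n\;\frac{l^{n-1}}{(n-1)!}\,\e^{-2\ga l}\le\frac{C^n}{\ga^{2n-1}} .
\end{equation}
This proves the bound in 2), with $\mu_1=\ga^2/(2C)$. Each weight is a polynomial in the correlation functions, so continuity and holomorphy follow from Lemma \ref{lem:corr} by dominated convergence.

For 1), split off from each diagram in \eqref{eq:wick} its last connected component, with union $[u,v]$. What remains is an arbitrary, possibly empty, diagram in $[0,u]$. The weight factorizes and is invariant under time translations, so
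\[
Z_t=\e^{tM}+\mu\int_0^t\dd v\int_0^v\dd u\;Z_uK(v-u)\,\e^{(t-v)M}.
\]
The inner integral is continuous in $v$, and differentiation gives \eqref{eq:memory}.

For 3), let $\ka$ be real. Exchanging ${\rm L}$ and ${\rm R}$ in all labels conjugates $g_{jj'}$, and $(B_{(a,{\rm L})}X)^*=B_{(a,{\rm R})}X^*$. Hence $W(\sigma)$ preserves self-adjointness. If $\ka=0$, then $g_{jj'}$ does not depend on the side of the later label $j'$. Summing over the side of $j_{2n}$ gives $W(\sigma)1=0$, because $(B_{(b,{\rm L})}+B_{(b,{\rm R})})1=0$. \qed

\subsection{Proof of Lemma \ref{lem:pf}}

\emph{The form of $L_\ka$.} At $\mu=0$ the kernel is $K_1(s)=\sum_{j,j'}g_{jj'}(s)B_j\e^{sM}B_{j'}$. For $X\in\cN$, the terms with equal sides contribute $AX+XA^*$ to $L_\ka X$, where
\[
A=-P\sum_{a,b}\int_0^\infty\dd s\;c^0_{ab}(-s)\,S_a\e^{sM}(S_b).
\]
The terms with opposite sides combine into
\[
\Phi(X)=\sum_{e,e'}\sum_{a,b}\Big(\int_\R\dd s\;\e^{\iu s(e-e')}c^\ka_{ab}(s)\Big)1_eS_a1_{e'}X1_{e'}S_b1_e .
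\]
Thus $L_\ka X=AX+XA^*+\Phi(X)$. Let $u,v$ be eigenvectors of $E$ with eigenvalues $e,e'$, and put $z_a=\langle v,S_au\rangle$. The measure $\sum_k\e^{-\ka_k\xi}\nu_k^z(\dd\xi)$ has the integrable Fourier transform $\sum_{a,b}\bar z_az_bc^\ka_{ab}$, so it has a continuous density. By Fourier inversion, the transition rate
\[
r_\ka(u,v):=\big\langle u,\Phi(|v\rangle\langle v|)u\big\rangle
\]
is $2\pi$ times the value of this density at $e-e'$. In particular $r_\ka\ge0$, and $\Phi$ is a positive map on $\cN$.

\medskip\noindent
\emph{Irreducibility.} We claim that a projection $p\in\cN$ with $p\,\Phi(1-p)\,p=0$ is $0$ or $1$. By \eqref{eq:kms}, the three measures
\[
\sum_k\e^{-\ka_k\xi}\nu_k^z(\dd\xi),\qquad\sum_k\nu_k^z(\dd\xi),\qquad\sum_k\nu_k^{\bar z}(-\dd\xi)
\]
bound each other up to a factor $\e^{C|\xi|}$. Hence $r_\ka(u,v)$, $r_0(u,v)$ and $r_0(v,u)$ vanish together. For almost every $\xi$, the continuous density of the second measure equals $\int\dd y\,|\langle v,V(y,\xi)u\rangle|^2$. Letting $\xi\to e-e'$ through such points, Assumption \ref{A4} and Fatou's lemma give
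\[
2\pi\int\dd y\;|\langle v,V(y,e-e')u\rangle|^2\le r_0(u,v).
\]
If $p\,\Phi(1-p)\,p=0$, then $r_\ka(u,v)=0$ for all eigenvectors $u\in\operatorname{Ran}p$ and $v\in\ker p$. So $r_0(u,v)=r_0(v,u)=0$, and $p$ commutes with every $1_{e'}V(y,e-e')1_e$ for almost all $y$. The claim follows from Assumption \ref{A4}.

\medskip\noindent
\emph{The eigenvector.} By the Lie product formula, $\e^{tL_\ka}$ is a positive map for $t\ge0$. For large $x$, the resolvent $(x-L_\ka)^{-1}$ is then positive and injective. Apply Brouwer's theorem to it, normalized by the trace, on the density matrices in $\cN$. We obtain a density matrix $X$ with $L_\ka X=\ell X$ and $\ell$ real. In the same way, the adjoint of $L_\ka$ with respect to the trace has an eigenvector $\varrho$ that is a density matrix.

Every nonzero eigenvector $X'\ge0$ of $L_\ka$ is invertible. Indeed, if $p$ projects onto its kernel, then $0=p(L_\ka X')p=p\,\Phi(X')\,p$. Since $X'$ dominates a positive multiple of $1-p$, the claim above gives $p=0$.

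Consequently $\Tr\varrho X'>0$, so every such $X'$ has the same eigenvalue as $\varrho$, and this eigenvalue is $\ell$. If $Y$ is self-adjoint and $L_\ka Y=\ell Y$, choose $c\in\R$ so that $Y-cX$ is positive but not invertible. Then $Y-cX=0$. Since $L_\ka$ preserves self-adjointness, the eigenspace of $\ell$ is $\C X$. Finally, $(L_\ka-\ell)Y=X$ has no solution, because it would imply $\Tr\varrho X=0$. So $\ell$ is algebraically simple. \qed

\end{document}
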